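\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\odd}{\mathsf{odd}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Rounding Lemma (Informal)}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{Bounded-Degree Subset Traveling Salesman Problems:\\ Optimal Degree Violation and the Christofides--Serdyukov Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bounded-degree subset traveling salesman problem (BDSTSP), we seek a cheapest closed walk that visits a given set of terminals and has degree at most $b_v$ at each vertex $v$. The path version (BDSTSPP) asks for an $s$-$t$ walk instead. Feasibility is NP-hard, so an additive degree violation of $+2$ is the least one can hope for. We attain it for both problems, with cost ratio $2$. The smallest violations known before were $+4$ for circuits and $+6$ for paths.

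We also reach the ratio $3/2$. For circuits, we achieve it with violation $+2$ at every vertex except the nonterminals with $b_v=2$, where the violation is $+4$. For paths, we reduce the ratio from $2$ to $5/3$ with violation $+4$, and to $3/2+\epsilon$ with a constant additive violation depending on $\epsilon$. The last result comes from a black-box reduction of paths to circuits.

Our main tool is an iterative relaxation algorithm for trees whose edges are paths through Steiner vertices. It turns a Steiner vertex into a terminal when its fractional load reaches a threshold, and so always works inside a matroid polytope. It also gives a $(2,+2)$-approximation for the bounded-degree Steiner tree problem, improving the $(2,+3)$ guarantee of Lau and Singh.
\end{abstract}

\section{Introduction}

The Christofides--Serdyukov algorithm~\cite{Chr,Ser} approximates the traveling salesman problem (TSP) within $3/2$, and this ratio has since been improved only by a tiny constant~\cite{KKO}. Friggstad and Mousavi~\cite{FM} asked how much of the guarantee survives when each vertex may be traversed only a limited number of times. It is then NP-hard to decide whether a solution exists. One therefore looks for an \emph{$(\alpha,+k)$-approximation algorithm}, which returns a solution of cost at most $\alpha$ times the optimum and exceeds each degree bound by at most $k$. By parity, a violation of $+1$ is the same as none, so $+2$ is best possible unless $\mathrm{P}=\mathrm{NP}$.

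When every vertex must be visited, Lee, Kwak, and An~\cite{LKA} obtained a $(3/2,+2)$-approximation for circuits and a $(5/3,+4)$-approximation for paths. Much less was known for the \emph{subset} problems, in which only the terminals must be visited. Without degree bounds, the other vertices disappear on passing to the metric closure. With degree bounds they do not, because many shortest paths may compete for the same vertex. The table compares the best previous guarantees with ours.

\begin{center}
\begin{tabular}{lll}
\hline
Problem & Previous & This paper\\
\hline
Subset circuit & $(5/3,+4)$, $(3/2,+8)$ \cite{FM}; $(14/9,+6)$ \cite{LKA} & $(2,+2)$, $(3/2,+4)$\\
Subset path & $(11/5,+6)$, $(2,+8)$ \cite{LKA} & $(2,+2)$, $(5/3,+4)$,\\
 & & $(3/2+\epsilon,+O_\epsilon(1))$\\
Steiner tree & $(2,+3)$ \cite{LS} & $(2,+2)$\\
\hline
\end{tabular}
\end{center}

The earlier algorithms for the subset problems start from the Steiner tree algorithm of Lau and Singh~\cite{LS} and inherit its violation of $+3$. The spanning tree algorithm of Singh and Lau~\cite{SL} loses only $+1$, but it needs each variable to appear in at most two degree constraints. A path between two terminals may pass through any number of constrained vertices. We show that this causes no additional loss.

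\begin{informal}
Suppose we are given $k$ fractional spanning trees on the terminals, whose edges are paths in the graph, and these paths pass through each nonterminal at most $k$ times in total. Then we can round them to $k$ Steiner trees at no extra cost. The total degree exceeds its integer bound by at most $1$ at each terminal, and is at most $2k+1$ elsewhere.
\end{informal}

The algorithm ignores a nonterminal until its load reaches $k$. At that moment it declares the vertex a terminal and cuts every path there. The cut solution is again feasible for a union of $k$ graphic matroids, now with one more vertex. Hence only the two ends of a path ever carry a tight degree constraint.

We mainly use $k=2$. One tree provides connectivity and the other corrects parity. Since the two are rounded together, they lose only one unit of degree between them, and the parity correction recovers that unit. This gives the optimal violation.

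\begin{theorem}\label{thm:two}
BDSTSP and BDSTSPP both admit a $(2,+2)$-approximation algorithm.
\end{theorem}

If the second tree is required to correct parity only at nonterminals, it costs nothing extra, and the remaining parities can be corrected in the usual way.

\begin{theorem}\label{thm:circuit}
BDSTSP admits a $(3/2,+4)$-approximation algorithm. Its output has degree at most $b_v+2$ at every terminal and at every nonterminal with $b_v\ge4$.
\end{theorem}

\begin{theorem}\label{thm:path}
BDSTSPP admits a $(5/3,+4)$-approximation algorithm.
\end{theorem}

These three theorems hold relative to the LP relaxation. Next we show that, up to a constant in the violation and $\epsilon$ in the ratio, paths are no harder than circuits.

\begin{theorem}\label{thm:reduction}
Suppose BDSTSP admits an $(\alpha,+\kappa)$-approximation algorithm for constants $\alpha\geq1$ and $\kappa$. Then for every fixed $\epsilon>0$, BDSTSPP admits an $(\alpha+\epsilon,+K)$-approximation algorithm, where $K$ depends only on $\alpha$, $\kappa$, and $\epsilon$. In particular, BDSTSPP admits a $(3/2+\epsilon,+O_\epsilon(1))$-approximation algorithm.
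\end{theorem}

Finally, the case $k=1$ improves the Steiner tree guarantee on which the earlier work was built.

\begin{theorem}\label{thm:steiner}
The bounded-degree Steiner tree problem admits a $(2,+2)$-approximation algorithm.
\end{theorem}

We do not obtain $(3/2,+2)$ in full. For circuits, the one remaining case is that of nonterminals with $b_v=2$. For paths, we do not know whether the violation in Theorem~\ref{thm:reduction} can be made independent of $\epsilon$.

\paragraph*{Related work.}
F\"urer and Raghavachari~\cite{FR} achieved violation $+1$ for Steiner trees without costs. For spanning trees at optimal cost, Goemans~\cite{Goe} achieved $+2$ and Singh and Lau~\cite{SL} achieved $+1$. Kir\'aly, Lau, and Singh~\cite{KLS} extended the latter result to matroids, and we use their counting argument. The result of Lau and Singh~\cite{LS} also covers Steiner forests, which ours does not. Bounded-degree paths were first studied by Mousavi~\cite{Mou}, with a multiplicative degree guarantee.

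Several other ingredients are borrowed. The LP relaxation, the distinction between Steiner vertices of fractional degree below and above $2$, and the idea of giving the former even degree come from~\cite{FM}. Lemma~\ref{lem:fractional} is a fractional Steiner version of the tree lemma of~\cite{LKA}. Its proof uses splitting off, as in~\cite{BFJ}. Correcting the parity of one tree inside another goes back to Jaeger~\cite{Jae}. Our fractional $T$-joins are those of Wolsey~\cite{Wol} and of An, Kleinberg, and Shmoys~\cite{AKS}. Theorem~\ref{thm:reduction} adapts the path-to-tour reduction of Traub, Vygen, and Zenklusen~\cite{TVZ}, which has no degree bounds or Steiner vertices.

\section{Preliminaries}

\subsection{Problems, Notation, and LP Relaxation}

Let $G=(V,E)$ be a connected undirected graph with nonnegative rational costs $c$. For a multiset $F$ of edges, we write $\chi_F$ for its incidence vector, $\deg_F(v)$ for the degree of $v$, and $\odd(F)$ for the set of odd-degree vertices. We write $\uplus$ for multiset union and $F[S]$ for the edges of $F$ with both ends in $S$. A set $S$ \emph{separates} $A$ if both $A\cap S$ and $A\setminus S$ are nonempty.

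\begin{problem}[BDSTSP and BDSTSPP]
We are given $G$, $c$, terminals $X\subseteq V$, vertices $s,t\in X$, and positive integers $b_v$ that are odd exactly for $v\in\{s\}\triangle\{t\}$. Find a cheapest connected multigraph $H$, made of edges of $G$, that contains $X$, has $\odd(H)=\{s\}\triangle\{t\}$, and satisfies $\deg_H(v)\le b_v$ for all $v$. The case $s=t$ is BDSTSP, and the case $s\ne t$ is BDSTSPP.
\end{problem}

We assume that the instance is feasible, with optimum $\OPT$, and that $|X|\ge2$. We allow arbitrary multiplicities, since two copies of an edge used three or more times can be deleted. We also silently delete components without terminals from our outputs. The relaxation, following~\cite{FM,LKA}, is
\begin{equation}\label{eq:lp}
\begin{array}{lll}
\text{minimize} & c(x)\\
\text{subject to} & x(\delta(S))\ge1, & S\text{ separates }\{s,t\},\\
& x(\delta(S))\ge2, & S\text{ separates $X$ but not }\{s,t\},\\
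& x(\delta(v))\le b_v, & v\in V,\\
& x(\delta(v))\le x(\delta(S)), & v\in S\subseteq V\setminus X,\\
& x\ge0.
\end{array}
\end{equation}
To see that the fourth constraint is valid, take an optimal solution with fewest edges and cut its Euler trail at every visit to a terminal. No piece repeats a nonterminal, since the part between the two visits could be deleted. Each piece through $v$ thus contributes $2$ to the degree of $v$ and at least $2$ to $\delta(S)$. The LP can be solved in polynomial time, with separation by minimum cuts.

Fix an optimal solution $x$, so that $c(x)\le\OPT$. Let
\[
Z:=X\cup\{v\in V: x(\delta(v))\ge2\},
\]
and call the vertices outside $Z$ \emph{light}. Every light vertex has $b_v\ge2$, because its bound is even. The second and fourth constraints imply
\begin{equation}\label{eq:zcut}
x(\delta(S))\ge2\quad\text{whenever $S$ separates $Z$ but not }\{s,t\}.
\end{equation}

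\paragraph*{Paths as edges.}
For $Y\subseteq V$, a \emph{$Y$-path} is a simple path in $G$ with distinct ends in $Y$ and no inner vertex in $Y$. A family $\cP$ of $Y$-paths, with repetitions allowed, is the edge set of a multigraph $(Y,\cP)$. For $m\in\mathbb{R}^{\cP}$, put $c(m):=\sum_Pm_Pc(P)$. For $v\in Y$, let $\delta_{\cP}(v)$ be the set of paths ending at $v$. For $v\notin Y$, let $\load_m(v)$ be the sum of $m_P$ over the paths through $v$. When we speak of the degrees in $G$ of a family of paths, we mean those of the multiset union of its paths.

\paragraph*{Bounded-degree $T$-joins.}
A \emph{$T$-join} is an edge set $J$ with $\odd(J)=T$. We use the following integrality result.

\begin{lemma}[{\cite[Theorem 8]{FM}; see \cite[Theorem 36.8]{Sch}}]\label{lem:join}
Let $T\subseteq V$ have even size, and let $r_v$ be positive integers that are odd exactly for $v\in T$. Suppose $y\in\mathbb{R}_{\ge0}^E$ satisfies $y(\delta(v))\le r_v$ for all $v$, and $y(\delta(S))\ge1$ whenever $|S\cap T|$ is odd. Then we can find in polynomial time a $T$-join $J$ with $c(J)\le c(y)$ and $\deg_J(v)\le r_v$ for all $v$.
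\end{lemma}

\section{Rounding Trees of Paths}

\subsection{Existence of a Low-Degree Fractional Tree}

\begin{lemma}\label{lem:fractional}
In polynomial time we can find a family $\cP$ of $Z$-paths and a point $z$ in the spanning tree polytope of $(Z,\cP)$ such that
\[
\sum_{P\in\cP}z_P\chi_P\le x\qquad\text{and}\qquad z(\delta_{\cP}(v))\le\lfloor b_v/2\rfloor+1\quad\text{for all }v\in Z.
\]
In particular, $c(z)\le c(x)$, and $\load_z(v)<1$ for every light vertex $v$.
\end{lemma}

\begin{proof}
If $s\ne t$, the capacities $x$ support a unit $s$-$t$ flow $f$ that uses each edge in one direction only. If $s=t$, let $f=0$. Give each edge $e$ capacity $(x_e-f_e)/2$ in both directions, and add $f_e$ in the direction of the flow. The capacity entering a set $S\not\ni s$ is $(x(\delta(S))+1)/2$ if $t\in S$, and $x(\delta(S))/2$ otherwise. By~\eqref{eq:lp} and~\eqref{eq:zcut}, it is at least $1$ whenever $S$ meets $Z$.

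If $s\neq t$, add an arc $(t,s)$ of capacity $1$. After scaling the capacities to integers, we have an Eulerian digraph. By the theorem of Frank~\cite{Fra} and Jackson~\cite{Jac}, all arcs at a vertex of an Eulerian digraph can be split off in pairs while preserving the arc-connectivity between any two other vertices. Do this at every light vertex, undo the scaling, and delete loops and the added arc. The added arc enters $s$, so one unit of flow can still be sent from $s$ to each other vertex of $Z$. By Edmonds' branching theorem~\cite{Sch}, the capacities dominate a convex combination of spanning arborescences rooted at $s$.

Each arc represents a walk whose inner vertices are light. Shortening these walks to $Z$-paths gives $\cP$ and $z$ with $\sum_Pz_P\chi_P\le x$. In the convex combination, every vertex has in-degree at most $1$, and a vertex outside $\{s\}\triangle\{t\}$ has out-degree at most $b_v/2$. If $s\ne t$, then $t$ has out-degree at most $(b_t-1)/2$, while $s$ has in-degree $0$ and out-degree at most $(b_s+1)/2$. This proves the degree bounds.

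To compute such a solution, use an LP with a value $z_{uv}$ for each pair $u,v\in Z$ and a $u$-$v$ flow of that value in $G[(V\setminus Z)\cup\{u,v\}]$. Require the values to lie in the spanning tree polytope and satisfy the degree bounds, and require the flows together to respect the capacities $x$. We have shown that this LP is feasible. Solve it and decompose the flows into paths.
\end{proof}

\subsection{The Rounding Lemma}

Fix $k\ge1$ and nonempty sets $R_1,\dots,R_k\subseteq Z$. Let $Y\supseteq Z$, and let $\cP$ be a family of $Y$-paths. For $A\subseteq\cP$, let $r_i^Y(A)$ be the size of a largest forest in the multigraph $(Y,A)/R_i$, in which $R_i$ is contracted to one vertex. The function $\rho^Y:=\sum_ir_i^Y$ is integral and submodular. Define
\[
B(Y,\cP):=\Big\{m\in[0,1]^{\cP}:\ m(A)\le\rho^Y(A)\ \text{ for all }A\subseteq\cP,\quad m(\cP)=\sum_{i=1}^k|Y\setminus R_i|\Big\}.
\]
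By the matroid partition theorem~\cite{Sch}, an integral point of $B(Y,\cP)$ can be partitioned in polynomial time into $F_1,\dots,F_k$, where $F_i$ is a spanning tree of $(Y,\cP)/R_i$.

The key observation is that $B$ is preserved when a vertex of load exactly $k$ becomes a terminal.

\begin{lemma}[Promotion]\label{lem:promotion}
Let $m\in B(Y,\cP)$, and let $u\notin Y$ have $\load_m(u)=k$. Cut each path through $u$ into two pieces at $u$, and give both pieces the value of that path. The resulting family $\cP'$ and vector $m'$ satisfy $m'\in B(Y\cup\{u\},\cP')$.
\end{lemma}

\begin{proof}
Write $Y':=Y\cup\{u\}$. We have $0\le m'\le1$ and $m'(\cP')=m(\cP)+k=\sum_i|Y'\setminus R_i|$. Let $A'\subseteq\cP'$. If no path of $A'$ ends at $u$, the inequality for $A'$ is unchanged.

Otherwise, let $A\subseteq\cP$ consist of the uncut paths in $A'$ and the cut paths with both pieces in $A'$. Each path through $u$ contributes at most $m_P$ to $m'(A')-m(A)$, so
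\[
m'(A')\le m(A)+k.
\]
Any two vertices of $Y$ connected by $A$ are also connected by $A'$, and $A'$ joins $u$ to a vertex of $Y$. Thus $(Y',A')/R_i$ has one more vertex than $(Y,A)/R_i$ and no more components. Hence $r_i^{Y'}(A')\ge r_i^Y(A)+1$ for every $i$, and
\[
m'(A')\le\rho^Y(A)+k\le\rho^{Y'}(A').\qedhere
\]
\end{proof}

\begin{lemma}[Rounding Lemma]\label{lem:rounding}
Let $\cP_0$ be a family of $Z$-paths, and let $m_0\in B(Z,\cP_0)$. Suppose that $m_0(\delta_{\cP_0}(v))\le d_v$ for all $v\in Z$, where each $d_v$ is an integer, and that $\load_{m_0}(v)\le k$ for all $v\notin Z$. Then in polynomial time we can find a set $Y\supseteq Z$ and families $F_1,\dots,F_k$ of $Y$-paths such that
\begin{itemize}
\item $(Y,F_i)/R_i$ is a tree for each $i$;
\item $\sum_ic(F_i)\le c(m_0)$;
\item $F_1\uplus\dots\uplus F_k$ has degree at most $d_v+1$ at each $v\in Z$, and at most $2k+1$ at each $v\notin Z$.
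\end{itemize}
\end{lemma}

\paragraph*{Algorithm description.}
We maintain a set $Y$, a family $\cP$ of $Y$-paths, and a set $W\subseteq Y$ of constrained vertices. Initially $Y=W=Z$ and $\cP=\cP_0$. In each iteration, compute an optimal extreme point $m$ of
\begin{equation}\label{eq:round}
\min\big\{c(m):\ m\in B(Y,\cP),\ \ m(\delta_{\cP}(v))\le d_v\ (v\in W),\ \ \load_m(v)\le k\ (v\notin Y)\big\},
\end{equation}
and delete the paths with $m_P=0$. Then apply the first applicable rule.
\begin{enumerate}
\item If some $u\notin Y$ has $\load_m(u)=k$, cut the paths at $u$, add $u$ to $Y$ and $W$, and set $d_u:=2k$.
\item If some $v\in W$ has $|\delta_{\cP}(v)|\le d_v+1$, remove $v$ from $W$.
\item Stop, and partition $\cP$ into $F_1,\dots,F_k$.
\end{enumerate}

\paragraph*{Algorithm analysis.}
\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Cutting the paths at $u$ preserves the cost, the degrees at the old vertices of $Y$, and all remaining loads. It gives $u$ fractional degree $2k$. By Lemma~\ref{lem:promotion}, LP~\eqref{eq:round} therefore stays feasible under Rule~1, and its value does not increase. The same is clear for Rule~2.

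Each rule applies at most once to each vertex. The total number of edges on the paths of $\cP$ never increases, and the constraints of $B(Y,\cP)$ can be separated by submodular function minimization. So the running time is polynomial.

We claim that $m$ is integral when Rule~3 is reached. Suppose that the set $\cQ$ of paths with $0<m_P<1$ is nonempty. No load constraint is tight, so the tight rank and degree constraints, restricted to $\cQ$, span $\mathbb{R}^{\cQ}$. The tight rank constraints include the one for $\cP$, and by the usual uncrossing they are spanned by a chain. Hence there is a basis of $\mathbb{R}^{\cQ}$ formed by the incidence vectors of
\begin{itemize}
\item nonempty sets $A_1\subsetneq\dots\subsetneq A_p\subseteq\cQ$, with each $m(A_j)$ an integer, and
\item sets $\delta_{\cP}(v)\cap\cQ$ for $v\in W'$, where $W'\subseteq W$ consists of vertices with tight constraints.
\end{itemize}
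The values $m(A_j)$ are distinct positive integers, so $p\le m(\cQ)$. Since Rule~2 does not apply, each $v\in W'$ satisfies
\[
\sum_{P\in\delta_{\cP}(v)}(1-m_P)=|\delta_{\cP}(v)|-d_v\ge2.
\]
Every path has two ends, so summing over $W'$ gives $|W'|\le|\cQ|-m(\cQ)$. As $p+|W'|=|\cQ|$, both bounds hold with equality. The first equality forces $A_p=\cQ$. The second forces both ends of every path in $\cQ$ to lie in $W'$. But then the basis vectors for $W'$ sum to twice the vector for $A_p$, a contradiction.

Thus $m$ is the all-ones vector, and the partition in Rule~3 exists and costs at most $c(m_0)$. The degree of a vertex $v\in Y$ is $|\delta_{\cP}(v)|$. If $v$ is still in $W$, this is at most $d_v$. Otherwise it was at most $d_v+1$ when $v$ left $W$, and neither cutting nor deleting paths can increase it. A vertex outside $Y$ lies on at most $k$ paths and so has degree at most $2k$.
\end{proof}

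\subsection{Bounded-Degree Steiner Trees}

In this problem, we are given positive integer bounds $B_v$ and seek a cheapest tree that contains $X$ and has degree at most $B_v$ at each vertex $v$.

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Doubling an optimal Steiner tree gives a solution to BDSTSP with $b_v:=2B_v$. So $c(x)$, for this BDSTSP instance, is at most twice the Steiner tree optimum. Take $z$ from Lemma~\ref{lem:fractional}, and apply Lemma~\ref{lem:rounding} with $k=1$, $R_1=\{s\}$, $m_0=z$, and $d_v=B_v+1$. The result is connected, contains $X$, and costs at most $c(x)$. Its degree is at most $B_v+2$ on $Z$, and at most $3\le B_v+2$ elsewhere. Output any spanning tree of it.
\end{proof}

\section{Bounded-Degree Subset Traveling Salesman Problems}

Throughout this section, $\cP$ and $z$ are as in Lemma~\ref{lem:fractional}.

\subsection{A $(2,+2)$-Approximation Algorithm for Circuits and Paths}

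\paragraph*{Algorithm description.}
Take two copies of each $P\in\cP$ and give both the value $z_P$. Call this vector $m_0$. Apply Lemma~\ref{lem:rounding} with $k=2$, $R_1=R_2=\{s\}$, and $d_v=2\lfloor b_v/2\rfloor+2$ to obtain two spanning trees $F_1,F_2$ on a set $Y$. Choose $J\subseteq F_2$ so that $\odd(F_1\uplus J)=\{s\}\triangle\{t\}$, and output $H:=F_1\uplus J$.

\paragraph*{Algorithm analysis.}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
Each copy of $z$ lies in the spanning tree polytope, so $m_0$ satisfies the constraints defining $B$. Its degrees are at most $d_v$ and its loads are below $2$, so Lemma~\ref{lem:rounding} applies.

The set $J$ exists because a spanning tree on $Y$ contains a $T$-join for every even $T\subseteq Y$, and inner vertices of paths receive even degree. The graph $H$ is connected and contains $X$. Its cost is at most $c(m_0)\le2c(x)$.

For $v\in Z$, we have $\deg_H(v)\le d_v+1\le b_v+3$. For light $v$, we have $\deg_H(v)\le5\le b_v+3$. Since $\deg_H(v)\equiv b_v\pmod 2$, it follows that $\deg_H(v)\le b_v+2$ everywhere.
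\end{proof}

\subsection{A Connected Subgraph That Is Even at Light Vertices}

To correct parity with $x$, we need all odd vertices to lie in $Z$, where~\eqref{eq:zcut} applies. We arrange this with a second tree that is initially empty.

\begin{lemma}\label{lem:skeleton}
In polynomial time we can find a connected multigraph $F$ containing $Z$ such that $c(F)\le c(x)$ and
\[
\deg_F(v)\le\lfloor b_v/2\rfloor+2\quad(v\in Z),\qquad \deg_F(v)\in\{0,2,4\}\quad(v\notin Z).
\]
\end{lemma}

\begin{proof}
Let $k=2$, $R_1=\{s\}$, and $R_2=Z$. Then $r_2^Z=0$ and $|Z\setminus R_2|=0$, so $z\in B(Z,\cP)$. Apply Lemma~\ref{lem:rounding} with $m_0=z$ and $d_v=\lfloor b_v/2\rfloor+1$.

We obtain a spanning tree $F_1$ on $Y$, and a forest $F_2$ on $Y$ in which each component contains exactly one vertex of $Z$. Root each component at that vertex. Working from the leaves upwards, choose $J\subseteq F_2$ so that $F:=F_1\uplus J$ has even degree at every vertex of $Y\setminus Z$. Vertices outside $Y$ automatically have even degree.

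The graph $F$ is connected and costs at most $c(z)\le c(x)$. Its degree at $v\in Z$ is at most $d_v+1$. Its degree at a light vertex is even and at most $5$.
\end{proof}

\subsection{A $(3/2,+4)$-Approximation Algorithm for BDSTSP}

\paragraph*{Algorithm description.}
Compute $F$ by Lemma~\ref{lem:skeleton}, and let $T:=\odd(F)$. Set
\[
r_v:=\begin{cases}b_v+2-\deg_F(v),&v\in Z,\\ \max\{b_v+2,\,6\}-\deg_F(v),&v\notin Z.\end{cases}
\]
Find a $T$-join $J$ with degree bounds $r_v$ by Lemma~\ref{lem:join}, and output $H:=F\uplus J$.

\paragraph*{Algorithm analysis.}
\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
All $b_v$ are even, so $r_v$ is odd exactly on $T$. We check that $y:=x/2$ satisfies the hypotheses of Lemma~\ref{lem:join}.

Since $T\subseteq Z$ and $|T|$ is even, any $S$ with $|S\cap T|$ odd separates $Z$. Hence $y(\delta(S))\ge1$ by~\eqref{eq:zcut}. For $v\in Z$, we have $r_v\ge b_v/2\ge y(\delta(v))$. For light $v$, we have $r_v\ge2>y(\delta(v))$.

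Thus $c(H)\le\frac32c(x)$. All degrees of $H$ are even, and $F$ connects the terminals. By the choice of $r$, the degree exceeds $b_v+2$ only if $v$ is light and $b_v=2$. In that case it is at most $6$.
\end{proof}

\subsection{A $(5/3,+4)$-Approximation Algorithm for BDSTSPP}

\paragraph*{Algorithm description.}
Compute $F$ by Lemma~\ref{lem:skeleton}. Let $T:=\odd(F)\triangle\{s,t\}$ and $r_v:=b_v+4-\deg_F(v)$. Find a $T$-join $J$ with degree bounds $r_v$ by Lemma~\ref{lem:join}, and output $H:=F\uplus J$.

\paragraph*{Algorithm analysis.}
\begin{proof}[Proof of Theorem~\ref{thm:path}]
Again $r_v$ is odd exactly on $T$, and $T\subseteq Z$. Let $y:=(x+\chi_F)/3$, and suppose $|S\cap T|$ is odd. Then $S$ separates $Z$, so $F$ crosses $\delta(S)$.

If $S$ does not separate $\{s,t\}$, then~\eqref{eq:zcut} gives $y(\delta(S))\ge(2+1)/3$. If it does, then $|S\cap\odd(F)|$ is even. So $F$ crosses $\delta(S)$ an even number of times, and $y(\delta(S))\ge(1+2)/3$.

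For the degrees, we have
\[
\deg_F(v)+y(\delta(v))=\tfrac43\deg_F(v)+\tfrac13x(\delta(v))\le
\begin{cases}\frac43\big(\frac{b_v}2+2\big)+\frac{b_v}3=b_v+\frac83,&v\in Z,\\[2pt]
\frac{16}3+\frac23=6,&v\notin Z.\end{cases}
\]
Both bounds are at most $b_v+4$, so Lemma~\ref{lem:join} applies. The output connects the terminals, has $\odd(H)=\{s,t\}$, and has degrees at most $b_v+4$. Its cost is at most $c(F)+c(y)\le\frac53c(x)$.
\end{proof}

\subsection{Reducing BDSTSPP to BDSTSP}

The proof of Theorem~\ref{thm:reduction} follows the boosting scheme of~\cite{TVZ}. For degree bounds to survive this scheme, the subproblems must use disjoint sets of vertices, including their Steiner vertices. We ensure this by guessing a constant-size net of an optimal solution and confining each circuit instance to a neighborhood of that net. Appendix~\ref{app:reduction} gives the full proof.

\begin{thebibliography}{99}
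\bibitem{AKS} H.-C. An, R. Kleinberg, and D. B. Shmoys. Improving Christofides' algorithm for the $s$-$t$ path TSP. \emph{J. ACM}, 2015.
\bibitem{BFJ} J. Bang-Jensen, A. Frank, and B. Jackson. Preserving and increasing local edge-connectivity in mixed graphs. \emph{SIAM J. Discrete Math.}, 1995.
\bibitem{Chr} N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.
\bibitem{Fra} A. Frank. On connectivity properties of Eulerian digraphs. \emph{Ann. Discrete Math.}, 1989.
\bibitem{FM} Z. Friggstad and R. Mousavi. Bi-criteria approximation algorithms for bounded-degree subset TSP. \emph{ISAAC}, 2022.
\bibitem{FR} M. F\"urer and B. Raghavachari. Approximating the minimum-degree Steiner tree to within one of optimal. \emph{J. Algorithms}, 1994.
\bibitem{Goe} M. X. Goemans. Minimum bounded degree spanning trees. \emph{FOCS}, 2006.
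\bibitem{GW} M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 1995.
\bibitem{Jac} B. Jackson. Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs. \emph{J. Graph Theory}, 1988.
\bibitem{Jae} F. Jaeger. A note on sub-Eulerian graphs. \emph{J. Graph Theory}, 1979.
\bibitem{KKO} A. R. Karlin, N. Klein, and S. Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. \emph{STOC}, 2021.
\bibitem{KLS} T. Kir\'aly, L. C. Lau, and M. Singh. Degree bounded matroids and submodular flows. \emph{Combinatorica}, 2012.
\bibitem{LS} L. C. Lau and M. Singh. Additive approximation for bounded degree survivable network design. \emph{SIAM J. Comput.}, 2013.
\bibitem{LKA} J. Lee, J. Kwak, and H.-C. An. Improved algorithms for bounded-degree (subset) traveling salesman problems. arXiv:2606.31907, 2026.
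\bibitem{Mou} R. Mousavi. \emph{Approximation Algorithms for Directed Steiner Tree and Traveling Salesman Problems}. PhD thesis, University of Alberta, 2023.
\bibitem{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Ser} A. I. Serdyukov. On some extremal walks in graphs (in Russian). \emph{Upravlyaemye Sistemy}, 1978.
\bibitem{SL} M. Singh and L. C. Lau. Approximating minimum bounded degree spanning trees to within one of optimal. \emph{J. ACM}, 2015.
\bibitem{TVZ} V. Traub, J. Vygen, and R. Zenklusen. Reducing path TSP to TSP. \emph{STOC}, 2020. arXiv:1907.10376.
\bibitem{Wol} L. A. Wolsey. Heuristic analysis, linear programming and branch and bound. \emph{Math. Programming Study}, 1980.
\end{thebibliography}

\appendix
\section{Deferred from Section 4: Reducing BDSTSPP to BDSTSP}\label{app:reduction}

Fix an $(\alpha,+\kappa)$-approximation algorithm for BDSTSP, and let $\eta:=\min\{1,\epsilon/(8\alpha)\}$.

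\subsection{Interfaces}

Following~\cite{TVZ}, an \emph{interface} is a tuple $\Phi=(U,I,T,\cC)$, where $T\subseteq I\subseteq U\subseteq V$ and $\cC$ is a partition of $I$. Its \emph{size} is $|I|$. A \emph{$\Phi$-tour} is a multiset $F$ of edges of $G[U]$ such that
\begin{itemize}
\item $\odd(F)=T$;
\item each class of $\cC$ lies in one component of $(U,F)$;
\item each vertex of $X\cap U$ lies in a component that meets $I$.
\end{itemize}
It is \emph{feasible} if $\deg_F(v)\le b_v$ for all $v$. BDSTSPP is the case $U=V$, $I=T=\{s,t\}$, and $\cC=\{\{s,t\}\}$.

Call $\beta\ge1$ \emph{attainable} if for every $q\ge1$ there are a constant $K$ and a polynomial-time algorithm with the following guarantees on interfaces $\Phi$ of size at most $q$. The algorithm either fails or returns a $\Phi$-tour with degrees at most $b_v+K$. If a feasible $\Phi$-tour $R$ exists, it returns one of cost at most $\beta c(R)$.

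Our algorithms will \emph{guess} information about $R$. This means that they try polynomially many possibilities and keep the cheapest result that is a $\Phi$-tour within the stated degree bound.

Fix $\Phi$ of size at most $q$ and a feasible $\Phi$-tour $R$. We may delete all edges in components of $R$ that miss $I$. Let $R^1,\dots,R^p$, with $p\le q$, be the components of $(U,R)$ that meet $I$. Guess the partition $\cD$ of $I$ that they induce. Each class of $\cD$ is a union of classes of $\cC$ and contains an even number of vertices of $T$.

Run the primal-dual Steiner forest algorithm~\cite{GW} on $G[U]$ and $\cD$. It returns a forest $Q$ that connects each class of $\cD$ and has all its leaves in $I$. It also returns a laminar family $\cL$ of subsets of $U$, each separating a class of $\cD$, and values $y_S\ge0$ such that
\begin{equation}\label{eq:dual}
\sum_{S\in\cL:\,e\in\delta(S)}y_S\le c_e\quad\text{for each edge $e$ of }G[U],\qquad c(Q)\le2\sum_{S\in\cL}y_S.
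\end{equation}
Here and below, cuts are taken in $G[U]$, and edges of $R$ are counted with multiplicity. Since $R$ crosses every set of $\cL$, we have $c(Q)\le2c(R)$. The forest $Q$ has maximum degree at most $q$ and contains a $T$-join $J$.

\subsection{Using the Circuit Algorithm}

\begin{lemma}\label{lem:short}
In polynomial time we can find a $\Phi$-tour with degrees at most $b_v+8q+\kappa+1$ and cost at most
\[
\alpha\big((1+4\eta)c(R)+3c(Q)\big)+c(Q).
\]
\end{lemma}

\begin{proof}
Measure distances in $G[U]$, and let $\Delta:=\eta c(R)/q$. Let $N_i$ be a maximal set of vertices of $R^i$ with pairwise distances greater than $\Delta$. If $|N_i|\ge2$, a walk around a doubled spanning tree of $R^i$ shows that $|N_i|\Delta<2c(R^i)$. Hence $\sum_i|N_i|\le q+2q/\eta$.

Guess the sets $N_i$ and the largest pairwise distance in $G[U]$ not exceeding $\Delta$. This determines the sets
\[
U_i:=\{v\in U: v\text{ is within distance $\Delta$ of }N_i\}\supseteq V(R^i).
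\]
Consider the sets $U_i$ together with the vertex sets of the components of $(U,Q)$ that meet $I$. Repeatedly merge intersecting sets, and call the final sets \emph{regions}. The regions are disjoint, each meets $I$, and together they cover $(X\cap U)\cup I$. Each $R^i$ and each nontrivial component of $Q$ lies within one region.

The graph $(U,R\uplus Q)$ has at most $q$ components that meet $I$. Each of the sets before merging belongs to one of them, with $U_i$ belonging to the component that contains $R^i$. Every vertex of such a set can reach that component by a path of length at most $\Delta$ inside the set. So whenever two of these sets intersect, their components are joined by a path of length at most $2\Delta$ inside the region. At most $q-1$ such paths suffice to connect all these components within each region. Their multiset union $L$ has cost at most $2\eta c(R)$ and maximum degree at most $2q$.

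Now consider $R\uplus J\uplus Q\uplus Q\uplus L\uplus L$. Its degrees are even and at most $b_v+7q$, and its cost is at most $(1+4\eta)c(R)+3c(Q)$. In each region $W$, it gives a closed walk through $(X\cup I)\cap W$.

For each region $W$, run the circuit algorithm on $G[W]$ with terminals $(X\cup I)\cap W$ and with bounds $b_v+7q$ rounded up to even integers. Return the union of the outputs and $J$. Its odd set is $T$. Each class of $\cC$ lies in one region and is therefore connected, and each vertex of $X\cap U$ is connected to $I$. The cost is as claimed. Because the regions are disjoint, every degree is at most $(b_v+7q+1)+\kappa+q$.
\end{proof}

Since $c(Q)\le2c(R)$ and $\eta\le1$, Lemma~\ref{lem:short} shows that $13\alpha$ is attainable.

\subsection{Improving an Attainable Ratio}

\begin{lemma}\label{lem:boost}
If $\beta$ is attainable, then so is $\max\{\alpha(1+8\eta),\ \beta-(\beta-1)\eta/4\}$.
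\end{lemma}

\begin{proof}
We return the cheaper of the solution from Lemma~\ref{lem:short} and the output of the dynamic program below. If $c(Q)\le\eta c(R)$, the former costs at most $\alpha(1+8\eta)c(R)$. So assume $c(Q)>\eta c(R)$.

\paragraph*{A chain of small cuts.}
Call $S\in\cL$ \emph{thin} if $|R\cap\delta(S)|\le4/\eta$. By~\eqref{eq:dual}, we have $\sum_Sy_S|R\cap\delta(S)|\le c(R)$, so the sets that are not thin have total $y$-value at most $\eta c(R)/4$. The total over all of $\cL$ exceeds $\eta c(R)/2$. Let $R^*$ consist of the edges of $R$ that cross a thin set. Using~\eqref{eq:dual} again,
\begin{equation}\label{eq:gain}
c(R^*)\ge\sum_{S\text{ thin}}y_S\ge\eta c(R)/4.
\end{equation}

List the thin sets in order of nondecreasing size, and form the union of each initial segment of the list. Add $\emptyset$ and $U$ and remove repetitions. This gives a chain
\[
\emptyset=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_h=U.
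\]
Each $C_j\neq U$ is a disjoint union of thin sets. There are at most $q$ of these, since each meets $I$. Thus $|R\cap\delta(C_j)|\le M:=\lceil4q/\eta\rceil$.

Let $A_j:=C_j\setminus C_{j-1}$. We claim that no edge of $R^*$ lies inside one $A_j$. Suppose $uv$ is an edge with $u\in S$ and $v\notin S$ for a thin set $S$. By laminarity, the first listed set containing $u$ is a subset of $S$. It does not contain $v$, so $u$ and $v$ enter the chain at different steps.

\paragraph*{The dynamic program.}
A \emph{state} is a triple $\sigma=(C,D,\cC')$ with the following properties.
\begin{itemize}
\item $C$ is either $U$ or a union of at most $q$ sets of $\cL$.
\item $D$ is a multiset of at most $M$ edges of $\delta(C)$.
\item $\cC'$ is a partition of the set $I_\sigma$, which consists of $I\cap C$ and the ends of $D$ in $C$.
\end{itemize}
There are polynomially many states. Each defines an interface
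\[
\Phi_\sigma:=\big(C,\ I_\sigma,\ (T\triangle\odd(D))\cap C,\ \cC'\big).
\]
We process the states in order of increasing $|C|$ and store at most one $\Phi_\sigma$-tour for each. The state with $C=\emptyset$ stores the empty tour.

To process $\sigma$, consider each state $(C^-,D^-,\cC^-)$ with a stored tour $F^-$ such that $C^-\subsetneq C$, and such that $D^-$ and $D$ have the same multiset of edges between $C^-$ and $U\setminus C$. Let $D^\circ$ consist of the edges of $D^-$ with both ends in $C$. For every interface $\Psi$ on the vertex set $C\setminus C^-$ of size at most $q+2M$, run the algorithm attaining $\beta$. If it returns $F'$ and $F^-\uplus D^\circ\uplus F'$ is a $\Phi_\sigma$-tour, this union is a candidate for $\sigma$. Store the cheapest candidate. The output is the tour stored for $(U,\emptyset,\cD)$, which is a $\Phi$-tour.

\paragraph*{Degrees.}
Let $K$ be the violation of the algorithm attaining $\beta$ on interfaces of size at most $q+2M$. We claim that a tour $F$ stored for $(C,D,\cC')$ satisfies
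\[
\deg_F(v)+\deg_D(v)\le b_v+K+2M\quad\text{for all }v\in C.
\]
For $v\in C^-$, the left side is the same as in the preceding state. For $v\in C\setminus C^-$, it equals the sum of the degrees of $v$ in $F'$, $D^\circ$, and $D$. The claim follows by induction.

\paragraph*{Cost.}
Let $\sigma_j$ be the state with $C=C_j$, with $D=R\cap\delta(C_j)$, and with the partition induced by the components of $R[C_j]$. Then $\sigma_h=(U,\emptyset,\cD)$, and consecutive states satisfy the condition for a transition.

Define an interface $\Psi_j$ on $A_j$ as follows. Its interface vertices are those of $I\cap A_j$ and the ends in $A_j$ of the edges of $R\cap\delta(A_j)$. Its odd set is $\odd(R[A_j])$, and its partition is induced by the components of $R[A_j]$. This interface has size at most $q+2M$, and $R[A_j]$ is a feasible $\Psi_j$-tour.

Let $F^-$ be any $\Phi_{\sigma_{j-1}}$-tour and $F'$ any $\Psi_j$-tour. We show that $F:=F^-\uplus D^\circ\uplus F'$ is a $\Phi_{\sigma_j}$-tour. The odd sets of $F^-$ and $F'$ are those of $R[C_{j-1}]$ and $R[A_j]$. So $F$ has the same odd set as $R[C_j]$, as required.

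Let $\tilde I\supseteq I_{\sigma_j}$ consist of the interface vertices of $\Phi_{\sigma_{j-1}}$ and $\Psi_j$. A path of $R[C_j]$ between two vertices of $\tilde I$ splits into edges of $D^\circ$ and subpaths that join interface vertices within $C_{j-1}$ or within $A_j$. The ends of each subpath are also connected in $F^-$ or $F'$. Hence vertices of $\tilde I$ that are connected in $R[C_j]$ are connected in $F$. In particular, each class of the partition in $\sigma_j$ is connected in $F$.

Every vertex of $\tilde I$ is connected to $I$ in $R$. It is therefore connected to $I_{\sigma_j}$ in $R[C_j]$, and so also in $F$. Every terminal in $C_j$ is connected to $\tilde I$ in $F^-$ or $F'$. Thus $F$ is a $\Phi_{\sigma_j}$-tour.

By induction on $j$, a tour is stored for every $\sigma_j$, and the one stored for $\sigma_h$ costs at most
\[
\beta\sum_jc(R[A_j])+\Big(c(R)-\sum_jc(R[A_j])\Big)\le\beta c(R)-(\beta-1)c(R^*).
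\]
The lemma now follows from~\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Start from the attainable ratio $13\alpha$ and apply Lemma~\ref{lem:boost} repeatedly. Each application either multiplies $\beta-1$ by $1-\eta/4$ or reaches $\alpha(1+8\eta)$. After a number of applications depending only on $\alpha$ and $\eta$, the ratio $\alpha(1+8\eta)\le\alpha+\epsilon$ is attainable. Apply the resulting algorithm to the interface of size $2$ that describes BDSTSPP. The last statement of the theorem follows from Theorem~\ref{thm:circuit}.
\end{proof}

\end{document}
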